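\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ns}{\operatorname{ns}}
\newcommand{\nr}{\operatorname{nr}}

\begin{document}

\thispagestyle{plain}

\title{Trees with the largest number of nonisomorphic subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $n\ge 300$, we determine the maximum number $S_n$ of nonisomorphic subtrees of a tree of order $n$, together with the unique tree attaining it. In particular, $5^{-n/4}S_n$ has four different limits along the residue classes modulo $4$, which answers a question of Czabarka, Sz\'ekely and Wagner. For rooted trees, we determine the corresponding maximum for every $n$.
\end{abstract}

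\maketitle

\section{Introduction}

Extremal problems for the number of subtrees of a tree have a large literature, see for instance Sz\'ekely and Wang \cite{SW}. Much less is known when subtrees are counted up to isomorphism. Goldberg and Jerrum \cite{GJ} proved that computing this number is \#P-complete. Related counts were studied by Clifton et al.\ \cite{decks} for leaf-induced subtrees of binary trees, and by Krivelevich and Zhukovskii \cite{KZ} for Galton--Watson trees.

The extremal problem is due to Czabarka, Sz\'ekely and Wagner \cite{CSW}, whose notation we keep. Thus $|T|$ is the order of a tree $T$, and $\ns(T)$ counts the isomorphism classes of its subtrees. If $T$ is rooted, a \emph{root subtree} is a subtree that contains the root, and $\nr(T)$ counts the root subtrees up to root-preserving isomorphism. The maxima of $\ns$ and $\nr$ over trees of order $n$ are $S_n$ and $R_n$. It is shown in \cite{CSW} that, for all $n\ge1$,
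\begin{equation}\label{eq:CSW}
\tfrac{2}{25}\cdot 5^{n/4}\le S_n\le R_n+3\cdot 2^{n/2-1}\qquad\text{and}\qquad R_n\le 5^{n/4},
\end{equation}
so that both maxima are $\Theta(5^{n/4})$. The authors ask whether $5^{-n/4}S_n$ converges, and they suggest that it might only do so along residue classes modulo $4$. The only further progress that we know of is computational: by work of Wagner and Scheucher \cite{OEIS}, $S_n$ is known for $n\le19$ and $R_n$ for $n\le 17$.

We will find $R_n$ for all $n$ (Theorem~\ref{thm:R}), and $S_n$ with its unique extremal tree for all $n\ge300$ (Theorem~\ref{thm:S}). The extremal tree has three long legs, with about $n/2$, $n/3$ and $n/6$ vertices, and their precise orders depend on $n$ modulo $24$. As a consequence,
$$S_n=c_n5^{n/4}-\Theta(5^{5n/24}),$$
where $c_n$ is given in Table~\ref{tab:c}. So the limit in question does not exist, but it does exist along each residue class.

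\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l||c|c|c|c|}
\hline
$n\bmod 4$&0&1&2&3\\
\hline
$c_n$&$\frac{19\cdot43^2}{64}\,5^{-4}$&$\frac{19\cdot43\cdot63}{64}\,5^{-17/4}$&$\frac{43^3}{64}\,5^{-9/2}$&$\frac{43^2\cdot63}{64}\,5^{-19/4}$\\
\hline
approximately&0.8783&0.8605&0.8889&0.8709\\
\hline
\end{tabular}
\medskip
\caption{The four limits of $5^{-n/4}S_n$.}\label{tab:c}
\end{table}

The basic four-vertex building block, the induction over root branches and the use of a centroid all come from \cite{CSW}. Our proofs need no computer search, and the numerical comparisons can be checked with a calculator.

Some more notation is needed. The \emph{branches} of a rooted tree are the components left when the root is deleted, each rooted at the former neighbour of the root. A rooted tree is \emph{large} if it has at least three vertices. We write $U\subseteq T$, and say that $T$ \emph{contains} $U$, if $U$ is isomorphic to a root subtree of $T$. By $D[B]$ we mean the rooted tree $D$ with $B$ attached as an additional branch.

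Let $A_4$ be the rooted tree whose branches have orders $1$ and $2$. The branches of $A_6$ are $A_4$ and a single vertex, and those of $A_7$ are $A_4$ and two single vertices. We call these three trees \emph{tips}; they are the trees $E_5,E_9,E_{10}$ of \cite{CSW}. The rule $A_{m+4}=A_4[A_m]$ now defines the \emph{comb} $A_m$ for every $m\ge4$ with $m\not\equiv1\bmod4$, see Figure~\ref{fig:combs}. Since $A_4\subseteq A_6\subseteq A_7\subseteq A_8$, every comb contains all smaller combs.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.65,v/.style={fill=black,circle,inner sep=1.4pt},r/.style={fill=black,rectangle,inner sep=2.4pt}]
\draw (-.5,1) node[v]{}--(0,0) node[r]{}--(.5,1) node[v]{}--(.5,2) node[v]{};
\node at (0,-.8) {$A_4$};
\draw (2.5,1) node[v]{}--(3,0) node[r]{}--(3.5,1) node[v]{}--(4,2) node[v]{}--(4,3) node[v]{};
\draw (3.5,1)--(3,2) node[v]{};
\node at (3,-.8) {$A_6$};
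\draw (5.8,1) node[v]{}--(6.5,0) node[r]{}--(7.2,1) node[v]{}--(7.7,2) node[v]{}--(7.7,3) node[v]{};
\draw (7.2,1)--(6.7,2) node[v]{};
\draw (6.5,0)--(6.5,1) node[v]{};
\node at (6.5,-.8) {$A_7$};
\draw (10,0) node[r]{}--(11.8,0) node[v]{}--(13.6,0) node[v]{}--(15.4,0) node[v]{};
\foreach \x in {10,11.8,15.4}{\draw (\x-.4,1) node[v]{}--(\x,0)--(\x+.4,1) node[v]{}--(\x+.4,2) node[v]{};}
\draw (13.6,0)--(13.6,1) node[v]{};
\node at (12.7,-.8) {$A_{14}$};
\end{tikzpicture}
\caption{The three tips, and a comb with tip $A_6$. Roots are drawn as squares.}\label{fig:combs}
\end{figure}

\section{The exact value of $R_n$}

We proceed in three steps:
\begin{itemize}
\item Estimate the effect of one additional branch on $\nr$,
\item Describe all rooted trees for which $\nr$ is close to the maximum,
\item Read off $R_n$ from this description.
\end{itemize}

The first step is the following lemma, in which
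$$P(a,b)=\tfrac12(b+1)(2a+b+2)\qquad\text{and}\qquad \delta(a,b)=\frac{P(a,b+1)}{P(a,b)}-2.$$

\begin{lemma}\label{lem:count}
Let $D$ be a rooted tree with $a$ branches of order $1$, $b$ branches of order $2$ and $k$ large branches, and let $B$ be a large rooted tree.
\begin{enumerate}
\item[1.] Let $N_j$ be the number of multisets of $j$ large rooted trees that can be realized as root subtrees of $j$ distinct branches of $D$. Then
$$\nr(D)=\sum_{j=0}^kN_jP(a,b+k-j).$$
\item[2.] We have $\nr(D[B])\le\nr(D)\big(\nr(B)+\delta(a,b)\big)$.
\item[3.] If $D$ has a branch $B'\subseteq B$, then $\nr(D[B])\le\nr(D)\big(\nr(B)+1-\frac12\nr(B')\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}\
\begin{enumerate}
\item[1.] A root subtree is determined by the multiset of its branches. Suppose that exactly $j$ of them are large. Wherever they are placed, $a$ branches of $D$ of order $1$ and $b'=b+k-j$ branches of order at least $2$ remain. These supply $\sum_{i=0}^{b'}(a+b'-i+1)=P(a,b')$ multisets of trees of order at most $2$.

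\item[2.] At most $\nr(D)(\nr(B)-2)$ classes of root subtrees meet $B$ in a large tree. By the first part, the others number $\sum_jN_jP(a,b+1+k-j)$. As $P(a,b)$ is log-concave in $b$, this sum is at most $(\delta(a,b)+2)\nr(D)$.

\item[3.] We use an ordering argument familiar from sumset estimates, compare \cite{Petridis}. Write unions of multisets of branches additively. Let $y_1,y_2,\ldots$ be the classes of root subtrees of $D-B'$, and let $X$ consist of the classes of root subtrees of $B'$ and the empty tree. Let $X_i$ be the set of those $x\in X$ for which $y_i+x\notin\{y_1,\ldots,y_{i-1}\}+X$. Then $\nr(D)=\sum_i|X_i|$. If $y_i+x+x'\notin\{y_1,\ldots,y_{i-1}\}+X+X$, then $x,x'\in X_i$. So the root subtrees of $D[B]$ that meet $B$ in an element of $X$ form at most
$$\sum_i\binom{|X_i|+1}{2}\le\frac{\nr(B')+2}{2}\,\nr(D)$$
classes. The others form at most $\nr(D)(\nr(B)-\nr(B'))$ classes.\qedhere
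\end{enumerate}
\end{proof}

The first part shows that the tips have $\nr=5,11,16$, and that for $B\supseteq A_4$ and $x=\nr(B)$,
\begin{equation}\label{eq:tips}
\nr(A_4[B])=5x-1,\qquad\nr(A_6[B])=11x-19,\qquad\nr(A_7[B])=16x-29.
\end{equation}
Put $\lambda=5^{1/4}$ and
$$w_\delta(T)=(\nr(T)+\delta)\lambda^{-|T|},\qquad w=w_0,\qquad\mu=w_{-1/4}.$$
By \eqref{eq:tips}, $\mu(A_m)$ only depends on $m$ modulo $4$. We denote it by $\beta_m$, reading the index modulo $4$, and fill the missing class by a convenient definition:
$$\beta_0=\tfrac{19}{20},\qquad\beta_2=\tfrac{43}{4}\lambda^{-6},\qquad\beta_3=\tfrac{63}{4}\lambda^{-7},\qquad\beta_1=\beta_0\beta_3/\beta_2.$$
The constants of Table~\ref{tab:c} are $c_m=\beta_2^2\beta_m$. We also need the increasing sequence $\alpha_m=\beta_m\lambda^m$, $m\in\mathbb Z$, as well as $\nu_m=\beta_{m+2}/\beta_2$ and $\tau_m=\beta_2^2\nu_m$. Numerically,
$$\begin{array}{c|cccc}
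m\bmod4&0&1&2&3\\\hline
\beta_m&0.95&0.93079&0.96151&0.94207\\
\nu_m&1&0.97978&0.98803&0.96805\\
\tau_m&0.9245&0.90581&0.91343&0.89497
\end{array}$$
Since $\nu_3=\nu_1\nu_2$ and $\nu_1^2<\nu_2<1$, we have $\nu_i\nu_j\le\nu_{i+j}$ for all $i,j$. Hence
\begin{equation}\label{eq:mult}
\nu_i\beta_j\le\beta_{i+j},\qquad\nu_i\tau_j\le\tau_{i+j},\qquad\beta_i\beta_j\le\tau_{i+j},\qquad\beta_i\tau_j\le c_{i+j}.
\end{equation}
Moreover, $\tau_m\le0.9732\beta_m$.

Call a rooted tree $T$ \emph{rich} if $\mu(T)>0.999\,\tau_{|T|}$. Combs are rich, and every rich tree has $w>\mu>0.894$. For small orders, the condition reads as follows:
\begin{equation}\label{eq:small}
\begin{array}{c|ccccccccc}
|T|&2&3&4&5&6&7&8&9&13\\\hline
\text{rich if and only if $\nr(T)$ is at least}&3&4&5&8&11&16&24&35&170
\end{array}
\end{equation}

\begin{prop}\label{prop:rich}
The following statements hold for every rooted tree $T$ of order $n$:
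\begin{enumerate}
\item[1.] If $T$ is rich and not a tip, then $T=D[B]$, where $B$ is rich, $D\supseteq A_4$, and
\begin{equation}\label{eq:step}
\mu(T)\le w(D)\mu(B).
\end{equation}
\item[2.] If $T$ is not a comb, then $\mu(T)\le0.9958\,\beta_n$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove both statements by induction on $n$, and begin with some consequences of the induction hypothesis for trees of order less than $n$. They hold for all trees once the proof is complete.

By the first statement, every rich tree is a tip or contains $A_8$. By the second, $\nr\le\alpha_m+\frac14$ for trees of order $m$. More precisely, trees of order $4,5,6,7$ other than the tips have $\nr\le4,7,10,15$ respectively. Let us say that a tree of order $5$ with $\nr=7$ has \emph{type V}. We obtain the following upper bounds for large trees:
\begin{equation}\label{eq:weights}
\begin{array}{l|lll}
&w&w_{1/2}&w_1\\\hline
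\text{order }3&0.8973&1.0468&1.1963\\
A_4&1&1.1&1.2\\
\text{type V}&0.9363&1.0032&1.07\\
A_6&0.9839&1.0286&1.0734\\
A_7&0.9571&0.987&1.0169\\
\text{other trees of order $4$ to $7$}&0.8973&0.94&1\\
\text{order at least }8&0.966&0.98&1
\end{array}
\end{equation}
Trees of odd order have $w\le0.9571$, and $w(A_6)=\frac{473}{475}\nu_2$. Therefore
\begin{equation}\label{eq:nu}
w(A_4)=\nu_4=1\qquad\text{and}\qquad w(D)\le0.9958\,\nu_{|D|}\quad\text{for }D\ne A_4.
\end{equation}
Call a rooted tree \emph{thin} if it does not contain $A_4$. Such a tree is a star rooted at its centre or has only one branch, so $\nr\le\lambda^{m-1}+1$ if its order is $m\ge4$. It follows that $w\le0.9$ for all thin trees, and that $w_{1/2}\le0.9$ and $w_1\le1$ for those of order at least $4$.

\medskip
\begin{enumerate}
\item[1.] It suffices to find any decomposition $T=D[B]$ that satisfies \eqref{eq:step}. Indeed, $B$ is then rich by \eqref{eq:mult} and \eqref{eq:nu}, and $D$ is not thin because $w(D)>0.894/\beta_2>0.9$.

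Let $T$ have $a$ branches of order $1$, $b$ branches of order $2$, and large branches $B_1,\ldots,B_k$. Put $\omega(a,b)=P(a,b)\lambda^{-1-a-2b}$. This quantity decreases in $b$ for $b\ge1$, and in $a$ for $2a+b\ge3$. We find that
$$\omega(1,1)=1,\qquad\omega(2,1)\le0.9363,\qquad\omega(1,0)<\omega(2,0)=\omega(0,1)\le0.8973,$$
while $\omega(0,0)\le0.6688$ and $\omega\le0.805$ for all other pairs. Lemma~\ref{lem:count}.2 gives
\begin{equation}\label{eq:prod}
w(T)\le\omega(a,b)\prod_{i=1}^kw_\delta(B_i),\qquad\delta=\delta(a,b).
\end{equation}
Here $\delta(a,0)=1/(a+1)$, $\delta(1,1)=-1/5$, $\delta(2,1)=-2/7$, and $\delta\le0$ whenever $b\ge1$.

\smallskip\noindent
\textbf{Case 1:} $k=0$. Then $w(T)=\omega(a,b)$, and \eqref{eq:small} shows that only $A_4$ is rich.

\smallskip\noindent
\textbf{Case 2:} $k=1$. With $x=\nr(B_1)$, we have $\nr(T)=P(a,b)(x-1)+a+b+2$. So \eqref{eq:step} holds with $B=B_1$ if $3P(a,b)\ge4(a+b)+7$, which is true when $b\ge1$ and $a+b\ge2$.

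If $(a,b)=(0,1)$, then $\nr(T)=3x$. For $B_1=A_4$, the tree $T$ is not rich by \eqref{eq:small}, and otherwise $w(T)\le0.8973\cdot0.9839<0.89$.

If $b=0$, then $\nr(T)=(a+1)x+1$ and $\mu(T)=\omega(a,0)w_{3/(4a+4)}(B_1)$. This is less than $0.89$ unless $a\in\{1,2\}$ and $B_1$ is in one of the first four rows of \eqref{eq:weights}. For $a=1$, these rows give $\nr(T)=7,11,15,23$ with $n=5,6,7,8$. For $a=2$, they give $\nr(T)=10,16,22,34$ with $n=6,7,8,9$. By \eqref{eq:small}, only $A_6$ and $A_7$ are rich.

\smallskip\noindent
\textbf{Case 3:} $B_j\subseteq B_i$ for some $i\ne j$. Since $\nr(B_j)\ge3$, Lemma~\ref{lem:count}.3 gives \eqref{eq:step} with $B=B_i$.

\smallskip\noindent
In the two remaining cases, $k\ge2$ and no large branch contains another. We show that $T$ is not rich.

\smallskip\noindent
\textbf{Case 4:} $b\ge1$. All factors $w_\delta(B_i)$ in \eqref{eq:prod} are at most $1$, so we only need to consider $b=1$ and $a\le2$. For $a=0$, we get $w(T)\le0.8973\cdot0.9839<0.89$. For $a=2$, we have $w_\delta\le\mu$ and get $w(T)\le0.9363\beta_2^2<0.89$. For $a=1$, set
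$$u(B)=\frac{w_{-1/5}(B)}{\beta_{|B|}}=\frac{\mu(B)}{\beta_{|B|}}+\frac1{20\alpha_{|B|}}.$$
By \eqref{eq:mult}, \eqref{eq:nu} and \eqref{eq:prod}, we have $w(T)\le u(B_1)u(B_2)\tau_n$. So we need $u(B_1)u(B_2)\le0.999$.

Trees of order $3$ have $u<0.9$. Larger trees have $u\le1.0106$, and $u\le0.9838$ if they are not rich. This settles the matter unless $B_1$ and $B_2$ are both rich. They are not both combs, so suppose that $B_1$ is not. Then $B_1$ properly contains $A_8$, so $|B_1|\ge9$ and $u(B_1)\le0.9973$. The same bound holds for $B_2$ if it is not a comb. If it is a comb, then $|B_2|\ge10$ because $B_2\not\subseteq B_1$, so $u(B_2)\le1.001$. Either way, the product is below $0.999$.

\smallskip\noindent
\textbf{Case 5:} $b=0$. We apply \eqref{eq:prod} with $\omega\le0.6688$ and $\delta=1$ if $a=0$, and with $\omega\le0.8973$ and $\delta\le1/2$ if $a\ge1$. Each item below assumes that the earlier ones do not apply.
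\begin{itemize}
\item Two branches have order $3$. Every large tree contains one of them, so $k=2$. Thus $\nr(T)=8a+13$ and $n=a+7$, whence $w(T)\le0.84$.
\item One branch has order $3$ or equals $A_4$. The other large branches are then thin and of order at least $4$, so $w(T)\le\max\{0.6688\cdot1.2,\ 0.8973\cdot1.1\cdot0.9\}<0.89$.
\item Two branches have type V. Neither is thin, so together they supply at most $8^2-\binom62=49$ multisets. The rest of $T$ has $w\le1$, so $w(T)\le49\lambda^{-10}<0.89$.
\item We have $a=0$. At most one of $A_6,A_7$ is a branch, so $w(T)\le0.6688\cdot1.07\cdot1.0734<0.89$.
\item No branch equals $A_6$. Then $w(T)\le0.8973\cdot1.0032\cdot0.987<0.89$.
\item Besides $A_6$, there is a large branch that is not of type V. It does not contain $A_6$, so it is not rich, and it has $w_{1/2}\le\max\{0.94,\ \tau_0+\frac34\lambda^{-8}\}=0.9545$. Hence $w(T)\le0.8973\cdot1.0286\cdot1.0032\cdot0.9545<0.89$.
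\item The large branches are $A_6$ and one tree of type V. They have $9$ and $5$ large root subtrees, at least $3$ of them in common. So $N_1\le11$ and $N_2\le42$, which gives $\nr(T)\le67a+81$. As $n=a+12$ and $a\ge1$, we get $w(T)<0.8$.
\end{itemize}

\smallskip
\item[2.] If $T$ is not rich, then $\mu(T)\le\tau_n\le0.9732\beta_n$. Otherwise, write $T=D[B]$ as in the first statement. Either $D\ne A_4$ or $B$ is not a comb, so the claim follows from \eqref{eq:step}, \eqref{eq:nu}, \eqref{eq:mult} and the induction hypothesis.\qedhere
\end{enumerate}
\end{proof}

\begin{theo}\label{thm:R}
We have $R_n=n$ for $n\le3$, as well as $R_5=7$, $R_9=34$ and $R_{13}=169$. For all other $n$,
$$R_n=\begin{cases}
\frac14\big(19\cdot5^{(n-4)/4}+1\big)&n\equiv0\bmod4,\\[2pt]
\frac14\big(693\cdot5^{(n-13)/4}-65\big)&n\equiv1\bmod4,\\[2pt]
\frac14\big(43\cdot5^{(n-6)/4}+1\big)&n\equiv2\bmod4,\\[2pt]
\frac14\big(63\cdot5^{(n-7)/4}+1\big)&n\equiv3\bmod4,
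\end{cases}$$
and the extremal tree is unique: it is $A_6[A_{n-6}]$ if $n\equiv1\bmod4$, and $A_n$ otherwise.
\end{theo}

\begin{proof}
The case $n\le3$ is trivial, and the case $n\not\equiv1\bmod4$ is Proposition~\ref{prop:rich}.2. Let $n\equiv1\bmod4$, and let $V_n$ be the expression in the second line. Consider a rich tree $T=D[B]$ of order $n$, decomposed as in Proposition~\ref{prop:rich}.1.

Suppose first that $D$ is not a tip. If $|D|\equiv0$ or $|D|\equiv1\bmod 4$, then \eqref{eq:step} gives $\mu(T)\le0.96\beta_1$ or $\mu(T)\le0.9375\beta_0$ respectively. If $|D|\in\{6,7\}$, it gives $\mu(T)\le0.8973\beta_2$. All three bounds are below $0.894$. So either $|D|\equiv2$, $|D|\ge10$ and $|B|\ge7$, or $|D|\equiv3$, $|D|\ge11$ and $|B|\ge6$. Thus $n\ge17$ and
$$\nr(T)-\tfrac14\le\max\{54\cdot15.75,\ 79\cdot10.75\}\lambda^{n-17}=850.5\,\lambda^{n-17}.$$
This implies $\nr(T)<V_n$ for $n\ge21$. For $n=17$, the value $V_{17}=850$ could only be reached with $D=A_{10}$ and $B=A_7$, but then $\nr(T)\le54\cdot11.5$ by Lemma~\ref{lem:count}.3.

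If $D=A_6$, then $n\ge13$, and \eqref{eq:tips} gives $\nr(T)\le11R_{n-6}-19=V_n$, with equality only for $B=A_{n-6}$. If $D=A_7$, then $n\ge13$ and $\nr(T)\le16R_{n-7}-29<V_n$. If $D=A_4$, then $B$ is a rich tree of order $n-4$, and $\nr(T)=5\nr(B)-1$.

Since $V_{13}=157$, it follows that there is no rich tree of order $5$, $9$ or $13$. By \eqref{eq:small}, we get $R_5\le7$, $R_9\le34$ and $R_{13}\le169$. These values are attained by a tree with branches of orders $1$ and $3$ and the trees obtained from it by $B\mapsto A_4[B]$. For $n\ge17$, the tree $A_6[A_{n-6}]$ is rich, hence so is every extremal tree. We conclude by induction, as $5R_{13}-1<V_{17}$ and $5V_{n-4}-1<V_n$.
\end{proof}

These values agree with the computed ones in \cite{OEIS}, including $R_{17}=850$.

\section{The exact value of $S_n$}

Let $p\ge q\ge s$ be orders of combs. The \emph{tripod} $Y(p,q,s)$ is the tree of order $p+q+s+4$ that has a vertex with the five branches $A_p$, $A_q$, $A_s$, a single vertex, and a path on two vertices. Again there are three steps:
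\begin{itemize}
\item Count the nonisomorphic subtrees of a tripod,
\item Find the best tripod of each order,
\item Show that every other tree is worse.
\end{itemize}

They form the three parts of Proposition~\ref{prop:main}. The first and the third depend on an exact count for the tree $K(p,q)$, which consists of $A_p$, $A_q$ and an edge between their roots.

\begin{lemma}\label{lem:K}
Suppose that $\ell=\lfloor p/4\rfloor+\lfloor q/4\rfloor-1\ge12$. Then
\begin{equation}\label{eq:K}
\ns(K(p,q))=\tfrac18\big(G\cdot5^{\ell-2}+13\big)+\tfrac14H\cdot5^{\lfloor\ell/2\rfloor-1},
\end{equation}
with $G$ and $H$ as in the table below. In particular, with $\kappa$ as in the table,
\begin{equation}\label{eq:kappa}
0\le\ns(K(p,q))-\kappa\alpha_p\alpha_q\le2+3\sqrt{\alpha_p\alpha_q/5},\qquad\text{so}\qquad\ns(K(p,q))\le0.56\,\alpha_p\alpha_q.
\end{equation}
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccccc}
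p,q\bmod4\text{ (in either order)}&0,0&2,2&3,3&0,2&0,3&2,3\\\hline
G&361&1849&3969&1129&1549&3469\\
H\text{ for even }\ell&57&129&189&69&79&139\\
H\text{ for odd }\ell&95&215&315&155&205&265\\
\kappa&\frac25&\frac25&\frac25&\frac25\cdot\frac{1129}{817}&\frac25\cdot\frac{1549}{1197}&\frac25\cdot\frac{3469}{2709}
\end{array}$$
\end{lemma}

\begin{proof}
We encode subtrees by words. Let $\Sigma$ be the set of the five root subtrees of $A_4$. Let $\Sigma_1$ and $\Sigma_2$ consist of those in which the root has at most one, respectively two, children and no grandchild. Thus $|\Sigma_1|=2$ and $|\Sigma_2|=3$. Throughout, $d_j\in\Sigma$ and $t,t'\in\{1,2,3\}$.

\smallskip\noindent
\emph{Root subtrees of combs.} The word $(d_0,\ldots,d_{h-2},t)$ stands for the rooted tree $d_0[d_1[\cdots d_{h-2}[U]\cdots]]$ of height $h$, where $U$ is the star with $t$ leaves, rooted at its centre. Splitting off a largest branch shows that the root subtrees of $A_4[A_m]$ of height $h\ge2$ are exactly the trees $d[U']$, where $d\in\Sigma$ and $U'\subseteq A_m$ has height $h-1$, and that $d$ and $U'$ are unique. Those of height $1$ are the three stars.

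Hence, for a tip $A_m$, the root subtrees of $A_{m+4i}$ of height $h\ge1$ correspond to all words if $h\le i$, and to the words whose last $h-i$ symbols form a word of $A_m$ if $h>i$. The words of the tips are
\begin{align*}
A_4:&\quad\{1,2\},\quad\Sigma_1\times\{1\};\\
A_6:&\quad\{1,2\},\quad\Sigma_1\times\{1,2\},\quad\Sigma_1\times\Sigma_1\times\{1\};\\
A_7:&\quad\{1,2,3\},\quad\Sigma_2\times\{1,2\},\quad\Sigma_2\times\Sigma_1\times\{1\}.
\end{align*}
Call the last three symbols $e=(d'',d',t)$ of a word its \emph{ending}. For $h\ge3$, a word with ending $e$ therefore occurs in $A_{m+4i}$ if and only if $h\le i+\rho_m(e)$, where $\rho_m$ takes the following values on the $75$ endings:
\begin{equation}\label{eq:reach}
\begin{array}{l|c|ccc}
\text{ending}&\text{number}&\rho_4&\rho_6&\rho_7\\\hline
t=3&25&0&0&1\\
t\le2,\ d'\notin\Sigma_2&20&1&1&1\\
t\le2,\ d'\in\Sigma_2\setminus\Sigma_1&10&1&1&2\\
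t=2,\ d'\in\Sigma_1&10&1&2&2\\
t=1,\ d'\in\Sigma_1,\ d''\notin\Sigma_2&4&2&2&2\\
t=1,\ d'\in\Sigma_1,\ d''\in\Sigma_2\setminus\Sigma_1&2&2&2&3\\
t=1,\ d'\in\Sigma_1,\ d''\in\Sigma_1&4&2&3&3
\end{array}
\end{equation}

\smallskip\noindent
\emph{Subtrees of $K=K(p,q)$.} Five classes have diameter at most $2$. For $\Delta\ge3$, the word $(t,d_1,\ldots,d_{\Delta-3},t')$ stands for the following tree of diameter $\Delta$: take a path $u_0u_1\cdots u_{\Delta-2}$, attach $t$ and $t'$ leaves to its ends, and root a copy of $d_j$ at $u_j$.

Every subtree of $K$ of diameter $\Delta\ge3$ has such a word, unique up to reversal. This is clear for $\Delta=3$. For $\Delta\ge4$, note that $K$ lies in a two-way infinite path with a copy of $A_4$ rooted at every vertex. Deleting all leaves of the subtree twice leaves a segment $u_1\cdots u_{\Delta-3}$ of this path. At each end of the segment, a largest deleted branch is a star that gives $t$ or $t'$ (if $\Delta=4$, take the two largest branches). What else hangs at $u_j$ is an element $d_j$ of $\Sigma$.

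The roots of the two tips of $K$ are joined by a path of length $\ell$, and every word with $\Delta\le\ell$ can be placed along it. Let $\Delta>\ell$, and cut this path at a middle edge. This gives combs $A_{m+4i}$ and $A_{m'+4i'}$ with tips $A_m,A_{m'}$, where $i+i'+1=\ell$ and $|i-i'|\le1$. Their heights are at most $i+3$ and $i'+3$, and their diameters are at most $\ell/2+5<\Delta$. So a subtree of diameter $\Delta$ consists of the middle edge and two root subtrees of heights $h,h'\ge3$ with $h+h'+1=\Delta$. Its word is obtained by joining their words. Write $\rho=\rho_m$ and $\rho'=\rho_{m'}$, and let $e,e'$ be the endings of a word and of its reverse. We conclude that a word with $\Delta\ge7$ represents a subtree of $K$ if and only if
$$\Delta\le M(e,e'):=\ell+\max\{\rho(e)+\rho'(e'),\ \rho(e')+\rho'(e)\}.$$

\smallskip\noindent
\emph{Counting.} There are $1404$ words with $3\le\Delta\le6$, of which $108$ are palindromes. For each $\Delta\ge7$, there are $5^{\Delta-7}$ words with given $e,e'$, and $5^{\lceil(\Delta-7)/2\rceil}$ palindromes with given $e$. So the number of words that occur is
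$$1404+\sum_{e,e'}\frac{5^{M(e,e')-6}-1}{4}=\frac{G\cdot5^{\ell-2}-9}{4},\qquad\text{where }G=5^{-4}\sum_{e,e'}5^{M(e,e')-\ell}.$$
Let $\chi(M)=5^{(M-5)/2}$ for odd $M$ and $\chi(M)=3\cdot5^{(M-6)/2}$ for even $M$. The number of palindromes that occur is
$$108+\sum_e\frac{\chi(M(e,e))-3}{2}=\frac{H\cdot5^{\lfloor\ell/2\rfloor-1}-9}{2},\qquad\text{where }H=5^{1-\lfloor\ell/2\rfloor}\sum_e\chi(M(e,e)).$$
The values of $G$ and $H$ follow from \eqref{eq:reach}. For example, the tips $A_4$ and $A_6$ give $G=5\cdot19^2-4\cdot13^2$. Averaging the two counts and adding $5$ yields \eqref{eq:K}.

Finally, $\alpha_p\alpha_q=gg'5^{\ell-1}/16$, where $g,g'\in\{19,43,63\}$ according to the tips. Since $\kappa=2G/(5gg')<0.553$ and $H\cdot5^{\lfloor\ell/2\rfloor-\ell/2}\le3\sqrt{gg'}$, we obtain \eqref{eq:kappa}.
\end{proof}

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$r$&$(p_r,q_r,s_r)$&$F_r$&$F_r'$&$r$&$(p_r,q_r,s_r)$&$F_r$&$F_r'$\\
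\hline
0&$(2,0,-2)$&1.3711&1.4691&12&$(6,4,2)$&0.6320&0.7300\\
1&$(2,0,-1)$&1.1831&1.3613&13&$(7,4,2)$&0.5782&0.6087\\
2&$(6,-2,-2)$&1.7991&1.8791&14&$(10,2,2)$&0.7758&0.8558\\
3&$(6,-1,-2)$&1.3887&1.4594&15&$(10,3,2)$&0.5742&0.6449\\
4&$(6,0,-2)$&1.1943&1.2501&16&$(10,4,2)$&0.4553&0.5111\\
5&$(4,2,-1)$&1.0034&1.0063&17&$(11,4,2)$&0.4576&0.4989\\
6&$(2,2,2)$&1.2558&1.4791&18&$(10,6,2)$&0.4558&0.7598\\
7&$(3,2,2)$&1.0449&1.1195&19&$(11,6,2)$&0.3719&0.4184\\
8&$(6,2,0)$&0.8999&0.9111&20&$(12,6,2)$&0.3300&0.4199\\
9&$(7,2,0)$&0.7500&0.7581&21&$(12,6,3)$&0.3179&0.3357\\
10&$(6,2,2)$&0.8558&1.3991&22&$(14,6,2)$&0.3758&0.6512\\
11&$(6,3,2)$&0.6914&0.7719&23&$(14,7,2)$&0.3012&0.3173\\
\hline
\end{tabular}
\medskip
\caption{The optimal triples. The numbers $F_r$ and $F_r'$ are the two smallest values of \eqref{eq:F} on admissible triples with sum $r$, to four decimals.}\label{tab:opt}
\end{table}

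Write $n-4=24k+r$ with $0\le r\le23$. With the entries of Table~\ref{tab:opt}, we define
$$Y_n=Y(12k+p_r,\ 8k+q_r,\ 4k+s_r).$$

\begin{prop}\label{prop:main}
The following statements hold for all $n\ge300$:
\begin{enumerate}
\item[1.] Let $Y=Y(p,q,s)$ have order $n$, and put $x=\nr(A_p)-2$, $y=\nr(A_q)-2$, $z=\nr(A_s)-2$. Then
\begin{equation}\label{eq:Y}
\ns(Y)=\ns(K(p+4,q))+5\Big(xyz-z\tbinom y2-x\tbinom z2+\tbinom z3\Big)+4\Big(xy-\tbinom y2\Big)+5x+6.
\end{equation}
\item[2.] Among tripods of order $n$, the maximum of $\ns$ is attained only by $Y_n$, and
$$0\le\frac{\ns(Y_n)}{c_n\lambda^n}-\big(1-F_r5^{-k}\big)\le20\cdot5^{-2k}.$$
In particular, $\ns(Y_n)\ge(1-10^{-8})c_n\lambda^n$.
\item[3.] Every tree $T$ of order $n$ with $\ns(T)\ge(1-10^{-8})c_n\lambda^n$ is a tripod.
\end{enumerate}
\end{prop}

\begin{proof}\
\begin{enumerate}
\item[1.] Let $o$ be the vertex of degree $5$, and let $K=Y-A_s$, which is a copy of $K(p+4,q)$. Root both trees at $o$. Call a vertex of a tree \emph{special} if its removal leaves at least five components, or at least four of order at least $2$, or at least three of order at least $3$. Only $o$ can be special in a subtree of $Y$, and no subtree of $K$ has a special vertex.

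Since $A_s\subseteq A_q\subseteq A_p$, a root subtree of $Y$ in which $o$ is not special is contained in $K$ as a rooted tree. Subtrees that avoid $o$ are also isomorphic to subtrees of $K$. Any isomorphism between two of the remaining subtrees fixes $o$. Therefore
$$\ns(Y)=\ns(K)+\nr(Y)-\nr(K).$$
Number the large root subtrees of $A_p$ from $1$ to $x$ so that those of $A_q$ and $A_s$ form initial segments. In the notation of Lemma~\ref{lem:count}, $N_3$ counts the triples $i_1\le i_2\le i_3\le x$ with $i_1\le z$ and $i_2\le y$, while $N_2$ counts the pairs $i_1\le i_2\le x$ with $i_1\le y$. Thus
$$N_1=x,\qquad N_2=xy-\tbinom y2,\qquad N_3=xyz-z\tbinom y2-x\tbinom z2+\tbinom z3.$$
The lemma gives $\nr(Y)=5N_3+9N_2+14N_1+20$ and $\nr(K)=5N_2+9N_1+14$, and \eqref{eq:Y} follows.

\smallskip
\item[2.] Put $\xi=\alpha_p$, $\eta=\alpha_q$, $\zeta=\alpha_s$, so that $\xi\ge\eta\ge\zeta\ge4.75$ and $(x,y,z)=(\xi,\eta,\zeta)-(\frac74,\frac74,\frac74)$. Let $\kappa$ be the constant of Lemma~\ref{lem:K} for $p,q$, and set
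\begin{equation}\label{eq:F}
F=F(p,q,s)=\frac{\alpha_q}{2\alpha_p}+\frac{\alpha_s}{2\alpha_q}+\frac{0.95-\kappa}{\alpha_s}.
\end{equation}
Expanding \eqref{eq:Y} and using \eqref{eq:kappa}, we get $\ns(Y)=5\xi\eta\zeta(1-F)+\frac56\zeta^3+E$, where
$$E=\tfrac52(\xi\zeta+\eta\zeta-\zeta^2)+\tfrac{19}8(\eta^2-\eta)+\tfrac{41}{32}\xi+\tfrac53\zeta+\tfrac{19}{128}+\varepsilon,\qquad0\le\varepsilon\le2+3\xi.$$
Thus $0\le E\le3.5\xi\zeta+5\eta^2$. If $f_1,f_2\le\frac12$ are the first two terms of \eqref{eq:F}, then
$$\frac{\frac56\zeta^3+E}{5\xi\eta\zeta}\le\frac43f_1f_2^2+\frac{2f_1+1.4f_2}{\zeta}.$$
Since $1/\zeta\le\min\{1/4.75,\ F/0.397\}$, we obtain
\begin{equation}\label{eq:deficit}
1-F\le\frac{\ns(Y)}{5\xi\eta\zeta}\le1-F+\min\{0.8F,\ 6F^2\}.
\end{equation}

Call a triple of integers \emph{admissible} if, modulo $4$, no entry is $1$, at most one is $0$ and at most one is $3$. We have $5\xi\eta\zeta=\beta_p\beta_q\beta_s\lambda^n$. This equals $c_n\lambda^n$ if $(p,q,s)$ is admissible. Otherwise it is at most $0.98c_n\lambda^n$, because $\nu_2^2<0.98$ and $\nu_1^2<0.98\nu_2$.

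Formula \eqref{eq:F} makes sense for every admissible triple, and
$$F(12k+p',\ 8k+q',\ 4k+s')=5^{-k}F(p',q',s').$$
So we have to minimize $F(p',q',s')$ subject to $p'+q'+s'=r$. Looking at the three terms separately, we see that $F(p',q',s')\le2$ forces $s'\ge-2$, $q'\ge s'-3$ and $p'\ge q'-3$. This leaves a short list of triples for each $r$. Evaluating \eqref{eq:F} on them, with $\alpha_0=0.95$, $\alpha_2=2.15$, $\alpha_3=3.15$ and $\alpha_{m+4}=5\alpha_m$, gives Table~\ref{tab:opt}. In every row, the minimum is attained only once, $F_r<1.8$, and $F_r'>F_r+0.002$.

As $k\ge12$, the bounds for $\ns(Y_n)$ now follow from \eqref{eq:deficit}, and inadmissible tripods are worse than $Y_n$. Consider any other admissible tripod. If $F\ge10\cdot5^{-k}$, then the right side of \eqref{eq:deficit} is at most $1-2\cdot5^{-k}$. Otherwise, it is at most $1-F_r'5^{-k}+600\cdot5^{-2k}$. Both bounds are less than $1-F_r5^{-k}$.

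\smallskip
\item[3.] Root $T$ at a centroid, so that no branch has more than $n/2$ vertices \cite{Zelinka}. We first show that some branch has at least $21$ vertices. Suppose not. Then at most $2^{20}n$ subtrees avoid the root, and since $c_n>0.86$, we get $w(T)>0.855$.

By Lemma~\ref{lem:count}.2, adding a large branch $B$ multiplies $w$ by at most $w_1(B)$. Proposition~\ref{prop:rich} gives $w_1(B)\le0.984$ for $|B|\ge9$ and $w_1(B)\le0.966$ for $|B|\ge11$. We always have $w\le1$, and $0.984^{10}$ and $0.966^5$ are less than $0.855$. So at most nine branches have order at least $9$, and at most four have order at least $11$.

Let $T'$ consist of the root and the $d$ branches of order at most $8$, so that $w(T')\ge w(T)$. Apply Lemma~\ref{lem:count}.1 to $T'$, using $P(a,b)\le\binom{a+b+2}{2}\le5(4/3)^{a+b}$ and bounding $N_j$ by the $j$th elementary symmetric function of the numbers $\nr(B)-2$. If $T'$ has $d'$ branches that are not large, this yields
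$$\nr(T')\le5\,(4/3)^{d'}\prod_{B\text{ large}}\big(\nr(B)-\tfrac23\big).$$
Now $4/(3\lambda)\le0.934$, and $w_{-2/3}(B)\le0.934$ for $3\le|B|\le8$. Hence $w(T')\le5\lambda^{-1}\cdot0.934^d$, which forces $d\le19$. Altogether $n\le1+19\cdot8+5\cdot10+4\cdot20=283$, a contradiction.

So some edge splits $T$ into trees $L$ and $L'$, rooted at its ends, with $|L|\ge21$ and $|L'|\ge150$. The subtrees that contain this edge form at most $\nr(L)\nr(L')$ classes. Let $\theta\lambda^n\ge0$ be the amount by which this product exceeds the true number of classes. All other subtrees lie in $L$ or $L'$, and $S_m\le2.5\lambda^m$ by \eqref{eq:CSW}. Thus
$$\lambda^{-n}\ns(T)\le\mu(L)\mu(L')-\theta+2.75(\lambda^{-21}+\lambda^{-150})\le\mu(L)\mu(L')-\theta+0.0006,$$
and our assumption on $T$ gives
\begin{equation}\label{eq:need}
\mu(L)\mu(L')-\theta>0.999\,c_n.
\end{equation}
In view of $\beta_i\tau_j\le c_{i+j}$, both $L$ and $L'$ are rich.

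Repeated use of Proposition~\ref{prop:rich}.1 shows that $L$ and $L'$ arise from tips $A$ and $A'$ by operations $B\mapsto D[B]$ with $D\supseteq A_4$, each satisfying \eqref{eq:step}. Let $D_1,\ldots,D_j$ be those trees $D$, from both sides and with multiplicity, that differ from $A_4$. Put
$$\sigma=\sum_i|D_i|,\qquad\Pi=\prod_i\nr(D_i),\qquad C=\mu(A)\mu(A')\lambda^{-\sigma}.$$
Then $\mu(L)\mu(L')\le C\Pi$, and $C\alpha_\sigma\le c_n$ by \eqref{eq:mult}. So \eqref{eq:need} implies
\begin{equation}\label{eq:need1}
\Pi>0.999\,\alpha_\sigma.
\end{equation}
If $\sigma\le18$, we can say more. Replacing every $D_i$ by $A_4$ gives combs $A_p\subseteq L$ and $A_q\subseteq L'$ with $p+q\ge n-18$ and $\alpha_p\alpha_q=5^jC\lambda^n$. There are more than $\alpha_p\alpha_q$ pairs of classes of root subtrees of these combs, but by \eqref{eq:kappa} they produce at most $0.56\alpha_p\alpha_q$ different trees. Hence $\theta\ge0.44\cdot5^jC$, and
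\begin{equation}\label{eq:need2}
\Pi-0.44\cdot5^j>0.999\,\alpha_\sigma\qquad\text{if }\sigma\le18.
\end{equation}
Note that $\alpha_\sigma<1344$ for $\sigma\le18$, and $\alpha_\sigma>1968$ for $\sigma\ge19$.

\smallskip\noindent
\textbf{Case 1:} $j=0$. Then $\Pi=1$ and $\alpha_0=0.95$, contradicting \eqref{eq:need2}.

\smallskip\noindent
\textbf{Case 2:} $j=2$, and $D_1=A_6$, say. By \eqref{eq:nu} and \eqref{eq:mult},
$$\Pi\le11\big(\alpha_{\sigma-6}+\tfrac14\big)\le0.9958\,\alpha_\sigma+2.75.$$
This contradicts \eqref{eq:need1} if $\sigma\ge19$, and \eqref{eq:need2} if $\sigma\le18$.

\smallskip\noindent
\textbf{Case 3:} $j\ge3$, or $j=2$ and neither $D_i$ is $A_6$. We bound $\Pi\lambda^{-\sigma}=\prod_iw(D_i)$ by \eqref{eq:weights}. If $\sigma$ is odd, then some $D_i$ has odd order, and the product is at most $0.9571\cdot0.9839^2<0.999\beta_1$. For exactly three copies of $A_6$, it is at most $0.9839^3<0.999\beta_2$. In all other cases with even $\sigma$, it is at most $0.9839^4<0.999\beta_0$. Each of these bounds contradicts \eqref{eq:need1}.

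\smallskip\noindent
\textbf{Case 4:} $j=1$. Then $\Pi\le\alpha_\sigma+\frac14$, so \eqref{eq:need2} shows that $\sigma\ge19$. If $D_1$ were not a comb, we would have $\Pi\le0.9958\alpha_\sigma+\frac14$, contradicting \eqref{eq:need1}. So $D_1=A_4[A_{\sigma-4}]$. All other operations use $A_4$, so the two components of $T-D_1$ are combs as well, attached by their roots to the root of $D_1$. Thus $T$ is a tripod.\qedhere
\end{enumerate}
\end{proof}

We can now state the main theorem.

\begin{theo}\label{thm:S}
For every $n\ge300$, the tripod $Y_n$ is the only tree of order $n$ with $S_n$ nonisomorphic subtrees, and $S_n$ is given exactly by \eqref{eq:Y} and \eqref{eq:K}. With $n-4=24k+r$ as above,
$$S_n=c_n5^{n/4}\big(1-F_r5^{-k}+O(5^{-2k})\big).$$
In particular, $5^{-n/4}S_n$ converges along each residue class modulo $4$ to the value in Table~\ref{tab:c}, and it has no limit as $n\to\infty$.
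\end{theo}

\begin{proof}
By the second and third parts of Proposition~\ref{prop:main}, every extremal tree is a tripod. The second part then identifies it as $Y_n$ and gives the expansion. The four values of $c_n$ are distinct.
\end{proof}

\begin{rem}
The trees constructed in \cite{CSW} have two ends, and Lemma~\ref{lem:K} indicates why a third one helps. In $K(p,q)$, shifts and reflections identify so many subtrees that more than $44\%$ of the product $\nr(A_p)\nr(A_q)$ is lost. A third leg marks the centre at the cost of a factor of only $\beta_2\approx0.96$. The three terms of \eqref{eq:F} measure the remaining losses: the two longer legs can be confused, the two shorter legs can be confused, or too little of the shortest leg is used to mark the centre. Balancing them leads to the proportions $3:2:1$.
\end{rem}

\begin{rem}
Our results leave $S_n$ undetermined for $20\le n\le299$. Some restriction on $n$ is necessary, as there are no tripods with fewer than $16$ vertices, but we have not tried to optimize the bound $300$. One question therefore remains:
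\begin{center}
What is the smallest $n_0$ such that $Y_n$ is extremal for all $n\ge n_0$?
\end{center}
\end{rem}

\end{document}
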